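# A short proof of the classification of perfectoid covers of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellovin, Cai and Howe determined which profinite étale covers of a $p$-adic abelian variety are perfectoid. Their proof uses Siegel modular varieties, the Hodge–Tate period map and canonical subgroups. We replace these by one elementary estimate: in good reduction, their Hodge–Tate condition forces the differentials of the transition maps to become divisible by $p$. Every function therefore becomes a $p$-th power modulo $p$. No polarization is needed, so the theorem extends to all semi-abeloid varieties.

## 1. Introduction

Let $C$ be a complete algebraically closed non-archimedean extension of $\mathbb Q_p$. Rigid spaces are adic spaces over $\operatorname{Spa}(C,\mathcal O_C)$. We fix compatible primitive roots of unity $\zeta_{p^n}$ and use them to drop Tate twists.

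Let $G$ be one of the following:

- a $p$-divisible rigid analytic group in the sense of Fargues [Fa];
- a *semi-abeloid variety*, that is, a commutative extension of an abeloid variety (a smooth proper connected rigid group) by a torus. This includes all semi-abelian varieties.

Multiplication by any $N\geq1$ on $G$ is finite étale and surjective. Put $\Lambda_G=\varprojlim_N G[N](C)$. For a closed subgroup $H\subset\Lambda_G$, write $H_p$ for its pro-$p$ part and put $H_C=H_p\otimes_{\mathbb Z_p}C$.

Each open subgroup $K\subset\Lambda_G$ defines a finite étale cover $G_K\to G$. The covers with $K\supset H$ form an object $G_H$ of the pro-étale site of $G$, with diamond $G_H^\diamond=\varprojlim G_K^\diamond$. Let
$$f:\operatorname{Lie}G\longrightarrow(\Lambda_G)_C$$
be the dual Hodge–Tate map, recalled in §2.2. Call $H$ *transverse* if $f^{-1}(H_C)=0$.

**Theorem A.** *Let $H\subset\Lambda_G$ be a closed subgroup.*

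1. *If $H$ is transverse, then $G_H$ is perfectoid in the sense of [Sc2, Definition 4.3]. In particular, $G_H^\diamond$ is represented by a perfectoid space over $C$.*
2. *Otherwise, no nonempty open subdiamond of $G_H^\diamond$ is represented by a perfectoid space over $C$. In particular, no nonempty open of $G_H$ is perfectoid.*

**Theorem B.** *Let $B$ be the generic fibre of a formal abelian scheme $\mathfrak B$ over $\mathcal O_C$. Let $H\subset T_pB$ be a direct summand with $T_pB\otimes C=H_C\oplus f(\operatorname{Lie}B)$ and $\operatorname{rank}H=\dim B$. Let $\mathfrak B_n$ be the quotient of $\mathfrak B$ by the schematic closure of $H/p^nH\subset B[p^n]$. Fix $\varpi\in\mathcal O_C$ with $|p|<|\varpi|<1$. For all large $n$, the map $\mathfrak B_{n+1}\to\mathfrak B_n$ induced by $[p]$ is, modulo $\varpi$, the relative Frobenius followed by an isomorphism.*

### Previous results

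For $H_p=0$, perfectoidness is due to Pilloni and Stroh for abelian varieties of good reduction [PS, Lemme A.16], and to Blakestad et al. for all abeloid varieties [B+]. The starting point there is that $[p]$ factors through Frobenius modulo $p$.

Theorem A for semi-abelian varieties and $p$-divisible rigid groups is the main theorem of Bellovin, Cai and Howe [BCH, Theorem 1.4]. They also prove part (2) for semi-abeloid varieties.

The hard case is part (1) for an abelian variety of good reduction. They use Zarhin's trick and symplectic linear algebra to reduce to a principal polarization and a maximal isotropic $H_p$. They then apply Scholze's results on the Hodge–Tate period map and the anticanonical locus in the Siegel tower [Sc3].

The only other proof we know is He's appendix to [BCH]. It assumes a discretely valued field of definition. It uses geometric Sen theory and his theorems on stalkwise perfectoidness [He1] and purity of perfectoidness [He2].

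### What is new

The main contribution is the proof of Proposition 1, which settles the hard case using only the Schwarz lemma and the description of $\ker d$ in characteristic $p$. It needs no polarizations, moduli spaces, period maps, canonical subgroups, Sen theory or purity theorems. It also gives Theorem A(1) for semi-abeloid varieties and Theorem B, both left open in [BCH, Remarks 1.6 and 4.12].

The remaining steps are proved in full.

- We use Raynaud uniformization, as [B+] and [BCH] do. We handle the torus by Laurent expansion at finite level, without almost purity or descent of torsors on perfectoid spaces.
- For $p$-divisible rigid groups we reproduce the short argument of [BCH].
- For part (2) we keep their idea of lifting an analytic subgroup to the tower. Lifting a single disc treats all $G$ at once and avoids their use of perfectoidization.

The general link between vanishing differentials and perfectoidness is familiar from [GR, §6.6] and [He2]. We use no result of [BCH] or [B+].

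## 2. Definitions and standard facts

### 2.1. The covers

For an open subgroup $K\subset\Lambda_G$, choose $N$ with $N\Lambda_G\subset K$. View $K/N\Lambda_G$ inside $G[N](C)$ and put $G_K=G/(K/N\Lambda_G)$. Multiplication by $N$ induces an isogeny $G_K\to G$. It is a $\Lambda_G/K$-torsor and does not depend on $N$. We use it to identify
$$\operatorname{Lie}G_K=\operatorname{Lie}G,\qquad \Lambda_{G_K}=K.$$
Write $W_K$ for the preimage of an open $W\subset G$. Once $H$ is fixed, a *level* means an open subgroup containing $H$.

A homomorphism $q:G'\to G$ lifts to maps $G'_{q^{-1}K}\to G_K$. These are compatible as $K$ varies, and equivariant for the inclusion $\Lambda_{G'}/q^{-1}K\subset\Lambda_G/K$. Hence
$$q^*G_K\text{ is a disjoint union of }[\Lambda_G:K+q\Lambda_{G'}]\text{ translates of }G'_{q^{-1}K}.\tag{1}$$

### 2.2. The map $f$

Let $\widehat G\subset G$ be the open subgroup on which $[p]$ is topologically nilpotent. It is a $p$-divisible rigid group with Tate module $T_pG=(\Lambda_G)_p$. For example, $\widehat{\mathbb G}_m$ is the open unit disc around $1$.

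Fargues [Fa, Théorème 3.3] constructs a functorial homomorphism
$$\iota:\widehat G\longrightarrow T_pG\otimes_{\mathbb Z_p}\widehat{\mathbb G}_m$$
that induces the identity on Tate modules. By definition, $f$ is its derivative at the origin. For $\widehat{\mathbb G}_m$ the map $\iota$ is the identity, so $f$ is bijective for a torus.

### 2.3. Perfectoidness

For an affinoid open $W\subset G$, consider the condition
$$\text{every element of }\ \varinjlim_{K\supset H}\mathcal O^+(W_K)/p\ \text{ is a }p\text{-th power}.\tag{$*$}$$

This implies that the tower $(W_K)$ is affinoid perfectoid. Indeed, pullback along the transition maps preserves the supremum norm. The completion $R$ of $\varinjlim\mathcal O(W_K)$ for this power-multiplicative norm is uniform, and $R^\circ$ is the $p$-adic completion of $\varinjlim\mathcal O^+(W_K)$. Condition $(*)$ says that Frobenius is surjective on $R^\circ/p$. So $R$ is perfectoid by definition [Sc1, Definition 5.1].

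### 2.4. Standard facts

Besides the basic formalism of tilting and diamonds, we use the following.

**(S1) The kernel of $d$** [Ka, Theorem 7.2]. Let $R$ be a smooth algebra of relative dimension $g$ over an $\mathbb F_p$-algebra $k$. The relative Frobenius $R^{(p)}\to R$ is locally free of rank $p^g$ and identifies $R^{(p)}$ with $\ker(d:R\to\Omega^1_{R/k})$.

Indeed, in local étale coordinates $z_j$, the monomials $z^I$ with $0\leq I_j<p$ form a basis of $R$ over $R^{(p)}$, and $z_j\partial_j$ multiplies $z^I$ by $I_j$. For $k=\mathcal O_C/p$, Frobenius is surjective on $k$, so $da=0$ implies that $a$ is a $p$-th power.

**(S2) Smooth formal schemes.** Let $\mathfrak V$ be a connected smooth affine formal $\mathcal O_C$-scheme with generic fibre $V$. Its special fibre is integral, so $\mathcal O^+(V)=\mathcal O(\mathfrak V)$ and the supremum norm is multiplicative. In particular, every unit on $V$ has constant absolute value.

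Every line bundle on $V$ extends to $\mathfrak V$ ([Lü, Lemma 6.2.4], or [LRZ, Lemma 4.5.2]). Thus a torsor on $V$ under a torus is trivial Zariski locally on $\mathfrak V$.

**(S3) Quotients** [SGA3, V.4.1]. Let $\mathfrak B$ be a formal abelian scheme over $\mathcal O_C$ with generic fibre $B$. The schematic closure in $\mathfrak B[N]$ of a subgroup $F\subset B[N](C)$ is a finite flat subgroup scheme. The quotient by it is a formal abelian scheme with generic fibre $B/F$.

**(S4) Raynaud uniformization** ([BL]; for abeloids, [Lü, Theorem 7.6.4]). Every abeloid variety $A$ admits a surjective homomorphism $E_A\to A$ that is a local isomorphism, where $E_A$ is an extension of the generic fibre of a formal abelian scheme by a torus.

**(S5) Tori** [FvdP, §6.3]. Every line bundle on the analytic torus $\mathbb G_m^r$ is trivial, and every unit is a constant times a character.

It follows that a commutative extension of a torus $T'$ by a torus is a torus. Indeed, the extension has an analytic section $s$ with $s(1)=1$. The coordinates of $s(x)s(y)s(xy)^{-1}$ are characters of $T'\times T'$ that are trivial on both factors. So $s$ is a homomorphism.

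**(S6) Permanence** [Sc2, Lemma 4.6]. An object of the pro-étale site that is pro-étale over a perfectoid object is perfectoid. Outside §5 we need this only for open immersions.

## 3. Good reduction

Let $B$ be the generic fibre of a formal abelian scheme $\mathfrak B$. By (S3), each $B_K$ is the generic fibre of a formal abelian scheme $\mathfrak B_K$, and the transition maps extend to finite locally free isogenies.

**Proposition 1.** *If $H\subset\Lambda_B$ is transverse, then the generic fibre $U$ of every affine open $\mathfrak U\subset\mathfrak B$ satisfies $(*)$.*

*Proof.* For each level $K$, put $\ell_K=\operatorname{Lie}\mathfrak B_K$. This is an $\mathcal O_C$-lattice in $\operatorname{Lie}B$.

The residue disc of $\mathfrak B_K$ at the origin is an open unit polydisc. It lies in $\widehat{B_K}$, since $|[p]z|\leq\max(|p||z|,|z|^2)$. On this polydisc the coordinates of $\iota:\widehat{B_K}\to K_p\otimes\widehat{\mathbb G}_m$ are bounded by $1$, so their Taylor coefficients lie in $\mathcal O_C$. The linear coefficients give
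$$f(\ell_K)\subset K_p\otimes\mathcal O_C.\tag{2}$$

Put $L=f^{-1}(H_C+T_pB\otimes\mathcal O_C)$. This is a bounded subset of $\operatorname{Lie}B$, because $\operatorname{Lie}B\to(\Lambda_B)_C/H_C$ is injective. Fix a level $K$. Applying (2) to the level $K'=H+p^nK$ gives
$$\ell_{K'}\subset p^nL.\tag{3}$$
For large $n$ we therefore have $\ell_{K'}\subset p\,\ell_K$.

For such $n$, the transition map $\phi:\mathfrak B_{K'}\to\mathfrak B_K$ pulls every invariant differential back to a multiple of $p$. Invariant differentials generate $\Omega^1_{\mathfrak B_K}$. Hence every $a\in\mathcal O^+(U_K)=\mathcal O(\mathfrak U_K)$ satisfies
$$d(\phi^*a)=\phi^*(da)\equiv0\pmod p.$$
By (S1), $\phi^*a$ is a $p$-th power modulo $p$. ∎

## 4. Semi-abeloid varieties

**Proposition 2.** *Let $E$ be an extension of $B$ by a torus $T$, with $B$ as in §3. If $H\subset\Lambda_E$ is transverse, then $E$ is covered by affinoids satisfying $(*)$.*

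*Proof.* Functions on $E_K$ are built from functions on the base and characters of the torus. We extract $p$-th roots of each.

*Step 1: consequences of transversality.* The sequence $0\to\Lambda_T\to\Lambda_E\to\Lambda_B\to0$ is exact. A bar will denote the image in $\Lambda_B$.

Transversality says that $\operatorname{Lie}E\oplus H_C\to(\Lambda_E)_C$ is injective. Dividing by $f:\operatorname{Lie}T\cong(\Lambda_T)_C$ shows that $\operatorname{Lie}B\oplus H_C\to(\Lambda_B)_C$ is injective. Thus $\bar H$ is transverse and $H_p\cap\Lambda_T=0$.

For a level $K$, the group $E_K$ is an extension of $B_{\bar K}$ by the torus $S_K=T_{K\cap\Lambda_T}$. Since $H\cap\Lambda_T$ has trivial pro-$p$ part, it lies in the open subgroup $p(K\cap\Lambda_T)$ of $\Lambda_T$. By compactness, so does $K'\cap\Lambda_T$ for some level $K'\subset K$. Then $S_{K'}\to S_K$ factors through $[p]:S_K\to S_K$. Therefore
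$$\text{every character of }S_K\text{ becomes the }p\text{-th power of a character of }S_{K'}.\tag{4}$$

*Step 2: Laurent expansion.* By (S2), $E$ is covered by affinoids $W=U\times\Omega$. Here $U$ is the generic fibre of an affine open $\mathfrak U\subset\mathfrak B$ over which the torsor $E$ is trivial, and $\Omega\subset T$ is a closed polyannulus. We prove $(*)$ for $W$.

Let $S_K^1\subset S_K$ be the product of the unit circles. It acts on $W_K$. For a character $x$ of $S_K$, say that a function $a$ has *weight* $x$ if $a(sw)=x(s)a(w)$ on $S_K^1\times W_K$.

Given $a\in\mathcal O^+(W_K)$, expand
$$a(sw)=\sum_x x(s)\,a_x(w).$$
The coefficients $a_x$ lie in $\mathcal O^+(W_K)$, have weight $x$, and tend to zero. Setting $s=1$ writes $a$ modulo $p$ as a finite sum of the $a_x$.

The $p$-th powers modulo $p$ form a subring, so it suffices to treat a function $a$ of a single weight. By (4), after shrinking $K$ we may assume that this weight is $x^p$ for a character $x$.

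*Step 3: extracting the root.* Let $\mathfrak V\subset\mathfrak U_{\bar K}$ be a connected affine open over whose generic fibre $V$ the torsor $E_K$ is trivial. In the chosen trivializations, the covering map $\pi:E_K\to E$ reads
$$V\times S_K\to U\times T,\qquad (v,s)\mapsto(\pi(v),\,u(v)\pi(s))$$
for some $u:V\to T$. By (S2), the coordinates of $u$ have constant absolute value. So $W_K|_V=V\times\Omega'$, where $\Omega'\subset S_K$ is the preimage of a closed polyannulus.

The functions of weight $x$ on $V\times\Omega'$ are the products $h(v)x(s)$. Those bounded by $1$ form a free $\mathcal O(\mathfrak V)$-module with generator $x/c$, where $c\in C^\times$ satisfies $|c|=\sup_{\Omega'}|x|$. The same generator works on smaller opens of $\mathfrak V$, and its $p$-th power is a generator in weight $x^p$.

Thus the functions of weight $x$ bounded by $1$ form a line bundle $\mathcal L_x$ on $\mathfrak U_{\bar K}$, and multiplication gives $\mathcal L_x^{\otimes p}\cong\mathcal L_{x^p}$. Since $\mathfrak U_{\bar K}$ is affine, $\mathcal L_x$ has finitely many generating global sections $b_j$, and the $b_j^p$ generate the module of global sections of $\mathcal L_{x^p}$. Hence
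$$a=\sum_j r_jb_j^p,\qquad r_j\in\mathcal O^+(U_{\bar K}),\quad b_j\in\mathcal O^+(W_K).$$
By Proposition 1 applied to $\bar H$, the $r_j$ become $p$-th powers modulo $p$ at a smaller level. So does $a$. ∎

**Proof of Theorem A(1) for semi-abeloid $G$.** Let $A$ be the abeloid quotient of $G$, take $E_A\to A$ as in (S4), and put $E=G\times_AE_A$. The projection $q:E\to G$ is a surjective local isomorphism. The group $E$ is an extension of some $B$ as in §3 by an extension of two tori, and the latter is a torus by (S5).

Since $q$ is an isomorphism on Lie algebras, $H'=q^{-1}H\subset\Lambda_E$ is transverse. By Proposition 2, $E$ is covered by affinoids $W$ satisfying $(*)$ for $H'$. By compactness, the groups $q^{-1}K$, for levels $K\supset H$, are cofinal among the levels of $H'$.

By (1), a function bounded by $1$ on $(q^*G_K)|_W$ is a finite tuple of elements of $\mathcal O^+(W_{q^{-1}K})$. Choose a level $K_1\subset K$ such that all of them become $p$-th powers modulo $p$ on $W_{q^{-1}K_1}$. Each copy of $W_{q^{-1}K_1}$ in $(q^*G_{K_1})|_W$ maps to a copy of $W_{q^{-1}K}$ by the transition map, up to a deck transformation. So the given function becomes a $p$-th power modulo $p$ on $(q^*G_{K_1})|_W$.

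As in §2.3, the tower $q^*G_H$ is therefore perfectoid. Since $q$ is a surjective local isomorphism, so is $G_H$. ∎

## 5. $p$-divisible rigid groups

**Proof of Theorem A(1) for $G=\widehat G$,** following [BCH]. Let $d=\dim G$. By transversality, the linear forms $\Lambda_G\to\mathbb Z_p$ that kill $H$ pull back under $f$ to a spanning set of $(\operatorname{Lie}G)^*$. Choose $d$ of them that give a basis.

They define a map $\chi:\Lambda_G\to\mathbb Z_p^d$ that kills $H$ and for which $\chi_C\circ f$ is bijective. Replacing the target by the image, we may assume that $\chi$ is surjective. The homomorphism
$$(\chi\otimes1)\circ\iota:G\longrightarrow\widehat{\mathbb G}_m^d\subset\operatorname{Spa}C\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$$
has bijective derivative, so it is étale.

By (1), $G_{\ker\chi}$ is the pullback along this map of the perfectoid tower obtained by extracting all $p$-power roots of the $t_i$. Moreover, $G_H\to G_{\ker\chi}$ is profinite étale. Hence $G_H$ is perfectoid by (S6). ∎

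## 6. The converse

**Proof of Theorem A(2).** Choose $v\neq0$ with $f(v)\in H_C$. Let $D$ be the closed unit disc with coordinate $t$. After scaling $v$, the exponential maps define homomorphisms
$$\alpha:D\to\widehat G,\quad t\mapsto\exp(tv),\qquad\qquad \beta:D\to H_p\otimes\widehat{\mathbb G}_m,\quad t\mapsto\exp(tf(v)).$$
The map $\alpha$ is injective, and $\iota\circ\alpha$ is the image of $\beta$ in $T_pG\otimes\widehat{\mathbb G}_m$.

For each level $K$, applying (1) to $\iota$ and to $\widehat G\subset G$ gives
$$\widehat G\times_{T_pG\otimes\widehat{\mathbb G}_m}(K_p\otimes\widehat{\mathbb G}_m)\;\cong\;(\widehat G)_{K_p}\longrightarrow G_K.$$
Since $H_p\subset K_p$, the pair $(\alpha,\beta)$ defines compatible lifts $\alpha_K:D\to G_K$ of $\alpha$, with $\alpha_K(0)=0$.

Suppose that a nonempty open $P\subset G_H^\diamond$ is perfectoid. We may assume that $P$ is affinoid perfectoid. We have $|G_H^\diamond|=\varprojlim|G_K|$ by [Sc4, Lemmas 11.22 and 15.6]. So $P$ contains the preimage of a nonempty open of some $G_K$, and hence a $C$-point $(y_K)_K$. Let $y$ be its image in $G$.

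The maps $y_K+\alpha_K$ define a map $D^\diamond\to G_H^\diamond$ sending $0$ into $P$. After scaling $v$ again, it factors through $P$. Composing with the natural map from $X=\operatorname{Spa}C\langle t^{\pm1/p^\infty}\rangle$ to $D$ gives a morphism of perfectoid spaces
$$\gamma:X\longrightarrow P.$$
It is invariant under the automorphism $\sigma:t^{1/p^n}\mapsto\zeta_{p^n}t^{1/p^n}$ of $X$.

On the tilted algebra $C^\flat\langle t^{\pm1/p^\infty}\rangle$, the automorphism $\sigma$ multiplies $t^i$ by $\epsilon^i$, where $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$. We have $\epsilon^i\neq1$ for every nonzero $i\in\mathbb Z[1/p]$, so the only invariant functions are the constants.

Thus $\gamma^\flat$ factors through $\operatorname{Spa}C^\flat$, and $\gamma$ factors through $\operatorname{Spa}C$. But the composite of $\gamma$ with the projection to $G$ is the nonconstant map $t\mapsto y+\alpha(t)$. This is a contradiction. ∎

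This completes the proof of Theorem A.

## 7. Proof of Theorem B

Let $g=\dim B$. Since $T_pB$ has rank $2g$, the hypothesis makes $\operatorname{Lie}B\to(T_pB/H)\otimes C$ an isomorphism. So $H$ is transverse, and the module $L$ of §3 is a lattice.

We have $\mathfrak B_n=\mathfrak B_{H+p^n\Lambda_B}$, and the transition map $\phi_n:\mathfrak B_{n+1}\to\mathfrak B_n$ has degree $p^g$. Write $\ell_n\subset\operatorname{Lie}B$ for the Lie lattice of $\mathfrak B_n$.

The quotient map $\mathfrak B_n\to\mathfrak B_{n+1}$ followed by $\phi_n$ is $[p]$. Hence $p\ell_n\subset\ell_{n+1}$. Together with (3), this gives
$$\ell_0\subset p^{-1}\ell_1\subset p^{-2}\ell_2\subset\dots\subset L.$$

Let $\delta_n\in\mathcal O_C$ be the determinant of the inclusion $p^{-n}\ell_n\subset p^{-n-1}\ell_{n+1}$, in any bases. The chain is bounded, so $\prod_n|\delta_n|>0$, and hence $|\delta_n|\to1$. By Cramer's rule,
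$$\ell_{n+1}\subset p\,\delta_n^{-1}\ell_n\subset\varpi\,\ell_n\qquad\text{for large }n.$$

For such $n$, the differential of $\phi_n$ vanishes modulo $\varpi$. By (S1), the reduction of $\phi_n$ factors through the relative Frobenius. On affine opens modulo $\varpi$, this factorization reads
$$R_n\longrightarrow R_{n+1}^{(p)}\longrightarrow R_{n+1}.$$
The ring $R_{n+1}$ is locally free of rank $p^g$ over each of the other two. The middle ring is a direct summand of $R_{n+1}$, so it is finite projective over $R_n$, necessarily of rank one. Hence $R_n\to R_{n+1}^{(p)}$ is an isomorphism. ∎
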